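\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\disc}{Disc}

\begin{document}
\title[Cubic fields with a well-rounded ideal]{The Density of Cubic Fields Having a Well-Rounded Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, when cubic fields are ordered by absolute discriminant, $0\%$ of them have an ideal whose lattice is well-rounded, although infinitely many of them have infinitely many such ideals up to similarity.
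\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field of degree $n$, with maximal order $\OO_K$. The quadratic form
\begin{equation}\label{qdef}
q(x):=\sum_{\sigma:K\to\CC}|\sigma(x)|^2
\end{equation}
makes every nonzero fractional ideal $I$ of $\OO_K$ into a Euclidean lattice of rank $n$, of covolume $\Nm(I)\,|\disc(K)|^{1/2}$. If $K$ is totally real, then $q(x)=\Tr(x^2)$. A lattice is called \emph{well-rounded} if its shortest nonzero vectors, the \emph{minimal vectors}, span the ambient space. This property depends only on the similarity class of the lattice, so it makes no difference whether we consider integral or fractional ideals.

In \cite{FP}, Fukshansky and Petersen raised the problem of determining when an ideal is well-rounded. For quadratic fields the problem was solved by Fukshansky, Henshaw, Liao, Prince, Sun, and Whitehead \cite{FH} and by Srinivasan \cite{Sri}. Up to similarity, the well-rounded ideals correspond to divisors of the discriminant that are close to its square root. In particular, each quadratic field has only finitely many, and most quadratic fields have none.\footnote{The integers having such a divisor form a set of density zero, by a theorem of Erd\H os (see \cite{Ford}). The positive lower density asserted in \cite[Theorem 1.1]{FH} is therefore not correct.} In degree three, Tran, Le, and Tran \cite{TLT} showed that \emph{every} cyclic cubic field has a well-rounded ideal. In their examples the minimal vectors are permuted by the Galois group. Apart from fields with automorphisms, little seems to be known in degree greater than two; see the open problems in the recent survey \cite{FHN}. In this article we determine the proportion of all cubic fields that have a well-rounded ideal:

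\begin{theorem}\label{thm:main}
When cubic fields of either signature are ordered by absolute discriminant, those having a well-rounded ideal have density $0$.
\end{theorem}

More precisely, let $N_{\rm wr}(X)$ be the number of isomorphism classes of cubic fields $K$ with $|\disc(K)|\le X$ that have a well-rounded ideal. We show that
\begin{equation}\label{toprove}
N_{\rm wr}(X)\ll \frac{X}{(\log X)^{5/2}}.
\end{equation}
This implies Theorem \ref{thm:main}, since the number of all cubic fields of either signature grows like a positive constant times $X$ \cite{DH}. No restriction is placed on the norm or the class of the ideal. The cyclic fields give $N_{\rm wr}(X)\gg X^{1/2}$, by \cite{TLT} and \cite{Cohn}.

The substance of Theorem \ref{thm:main} lies in the totally real case. When $K$ has a complex place, the form $q$ usually takes irrational values, and Galois theory gives a much stronger conclusion in every degree. We call $K$ an \emph{$S_n$-field} if its Galois closure has group $S_n$.

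\begin{theorem}\label{thm:complex}
Let $K$ be an $S_n$-field of degree $n\ge3$ that is not totally real. Suppose that $K$ is neither a pure cubic field nor a totally complex quartic field. Then no lattice of rank $n$ in $K$ is well-rounded.
\end{theorem}

(Our normalization \eqref{qdef} is that of \cite{TLT}. In \cite{FP} each pair of complex embeddings is counted only once; the two conventions differ only for fields of mixed signature.)

One might expect a totally real cubic field, like a quadratic field, to have only finitely many well-rounded ideals up to similarity. This turns out to be false. To state the result, recall that a \emph{twist} of an ideal $I$ of a totally real field $K$ is the lattice $I$ equipped with the form $\Tr(\lambda x^2)$, where $\lambda\in K$ is totally positive. The well-rounded twists of real quadratic ideals were determined by Damir and Karpuk \cite{DK}.

\begin{theorem}\label{thm:examples}
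Among the totally real $S_3$-cubic fields of discriminant at most $X$, for large $X$,
\begin{enumerate}
\item[(a)] there are $\gg X^{1/2}$ that have infinitely many pairwise non-similar well-rounded ideals;
\item[(b)] there are $\gg X$ that have an ideal with infinitely many pairwise non-similar well-rounded twists.
\end{enumerate}
\end{theorem}

A twist by a square $\lambda=z^2$ is just the ideal $zI$. For the fields in (b), the well-rounded twists that we construct include a twist by a square exactly when a certain conic has a rational point. The exponent $5/2$ in \eqref{toprove} comes from the local solubility of such conics. We expect that \eqref{toprove} gives the true order of magnitude of $N_{\rm wr}(X)$, but we do not prove this. We also do not treat totally real fields of degree greater than three.

Our proof of \eqref{toprove} is based on the parametrization of cubic rings by binary cubic forms \cite{DF}. If $v_1,v_2,v_3$ are minimal vectors, then $v_1^2-v_3^2$ and $v_2^2-v_3^2$ have trace zero. When these two elements are linearly independent, they determine the form $q$ among its twists up to scaling, as in Voronoi's theory of perfect forms. This bounds the norm of the ideal, and leads to a power saving. When they are dependent there is no such bound, but the binary cubic form of $\OO_K$ then has a very special expression. We count the forms of this kind, and apply to them the sieve of Serre \cite{Serre} for families of conics.

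The paper is arranged as follows. In Section 2 we prove Theorem \ref{thm:complex} and set up the two cases just described. In Section 3 we parametrize and count the fields that arise in the dependent case. The sieve is carried out in Section 4, and Theorem \ref{thm:examples} is proved in Section 5. The independent case is treated in Section 6, which completes the proof of Theorem \ref{thm:main}.

\section{Preliminaries}

We first dispose of the fields that have a complex place.

\begin{proof}[Proof of Theorem \ref{thm:complex}]
Let $x,y\in K$ satisfy $q(x)=q(y)$. It suffices to show that $y\in\QQ+\QQ x$, for then the vectors of any given length span a space of dimension at most $2$.

Let $x_1,\dots,x_n$ and $y_1,\dots,y_n$ be the images of $x$ and $y$ under the embeddings of $K$ into $\CC$, and put $E_{ab}=(x_a-x_b)^2-(y_a-y_b)^2$. Complex conjugation permutes the embeddings as a product of $s\ge1$ disjoint transpositions $(ab)$. We have $q(x)=\Tr(x^2)-\sum(x_a-x_b)^2$, where the sum is over these transpositions. Applying the Galois group $S_n$ to the equation $q(x)=q(y)$, we find that
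\begin{equation}\label{matching}
\sum E_{ab}=\Tr(x^2)-\Tr(y^2)
\end{equation}
whenever the sum is taken over $s$ disjoint pairs $\{a,b\}$.

Suppose that $2s<n$. Given distinct $a,b,c$, we may choose $s-1$ disjoint pairs avoiding them, and \eqref{matching} gives $E_{ab}=E_{ac}$. Thus all the $E_{ab}$ have a common value $E$. On the hyperplane $z_1+\dots+z_n=0$, we then have
$$\Big(\sum x_iz_i\Big)^2-\Big(\sum y_iz_i\Big)^2=-\sum_{a<b}E_{ab}z_az_b=\frac E2\sum z_i^2 .$$
If $E\neq0$, the right side has rank $n-1$, while the left side is a product of two linear forms defined over the Galois closure of $K$. Then $n=3$ and the Galois closure contains $\sqrt{-3}$, so $K$ is a pure cubic field. Hence $E=0$. It follows that $y_i-x_i$ or $y_i+x_i$ is independent of $i$, so that $y\in\pm x+\QQ$.

Suppose now that $2s=n\ge6$. Then \eqref{matching} gives $E_{ac}+E_{bd}=E_{ad}+E_{bc}$ for all distinct $a,b,c,d$; that is,
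$$(x_a-x_b)(x_c-x_d)=(y_a-y_b)(y_c-y_d).$$
Every irrational element of $K$ has $n$ distinct conjugates. So either $x$ and $y$ are both rational, or the ratios $\rho_{ab}=(y_a-y_b)/(x_a-x_b)$ are defined and satisfy $\rho_{ab}\rho_{cd}=1$. In the latter case, choosing a pair that avoids $a,b,c$ gives $\rho_{ab}=\rho_{ac}$. All the $\rho_{ab}$ thus have a common value $\pm1$, and again $y\in\pm x+\QQ$.
\end{proof}

A pure cubic field has the form $\QQ(\sqrt[3]{ab^2})$ with $ab$ squarefree, and its absolute discriminant is at least $3a^2b^2$. The complex cubic fields therefore contribute $O(X^{1/2}\log X)$ to $N_{\rm wr}(X)$. From now on, $K$ denotes a totally real cubic field, $\OO$ its maximal order, and $D$ its discriminant. We write $|x|=q(x)^{1/2}$ for $x\in K$.

We will use the following description of cubic orders, due to Delone--Faddeev \cite{DF} and Davenport--Heilbronn \cite{DH}; see also \cite[\S\S2--3]{BST}.

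\begin{theorem}\label{thm:DF}
The isomorphism classes of orders in cubic fields are in bijection with the $\gl_2(\ZZ)$-classes of irreducible integral binary cubic forms, and this bijection preserves discriminants. To $f=ax^3+bx^2y+cxy^2+dy^3$ corresponds the order
$$R_f=\ZZ+\ZZ\,a\theta+\ZZ\,(a\theta^2+b\theta),\qquad\text{where }f(\theta,1)=0,$$
and to an order $R$ corresponds the cubic form $w\mapsto 1\wedge w\wedge w^2$ on $R/\ZZ$. The order $R_f$ fails to be maximal at a prime $p$ if and only if either $p\mid f$, or $f$ is equivalent to a form with $p^2\mid a$ and $p\mid b$. If $R_f$ is maximal, then $p$ factors in $R_f$ as $f$ factors modulo $p$.
\end{theorem}

For a binary form $P$, we abbreviate $P(\theta,1)$ to $P(\theta)$.

Let $I$ be a well-rounded ideal of $\OO$. A well-rounded lattice of rank $3$ has a basis of minimal vectors \cite[Corollary 2.6.10]{Martinet}. We call such a basis $v_1,v_2,v_3$ of $I$ a \emph{minimal basis}, and write $Y=q(v_i)$. The inequalities of Hadamard and Hermite give
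\begin{equation}\label{covol}
\Nm(I)\sqrt D\asymp Y^{3/2}.
\end{equation}
We say that the minimal basis is \emph{rigid} if $v_1^2-v_3^2$ and $v_2^2-v_3^2$ are linearly independent over $\QQ$, and \emph{flexible} otherwise. This does not depend on the numbering of the $v_i$. Let $N_{\rm rig}(X)$ (resp.\ $N_{\rm flex}(X)$) be the number of totally real cubic fields with $D\le X$ in which some ideal has a rigid (resp.\ flexible) minimal basis. Then
\begin{equation}\label{split}
N_{\rm wr}(X)\le N_{\rm rig}(X)+N_{\rm flex}(X)+O(X^{1/2}\log X).
\end{equation}

\section{Counting}\label{sec:counting}

The rigid bases are handled by the following theorem, whose proof we postpone to \S\ref{sec:rigid}.

\begin{theorem}\label{thm:rigid}
There is an absolute constant $\delta>0$ such that $N_{\rm rig}(X)\ll X^{1-\delta}$.
\end{theorem}

We turn to the flexible bases. By a \emph{quadruple} we mean a sequence $\LL=(\ell_1,\dots,\ell_4)$ of primitive integral linear forms in $x,y$ such that the determinants $d_{ij}=\det(\ell_i,\ell_j)$, $i\ne j$, are nonzero and have greatest common divisor $1$ or $2$. Let $r_i\in\ZZ^2$ be a primitive zero of $\ell_i$, and set
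$$\mu=\ell_1\ell_2\ell_3\ell_4,\qquad \Delta=\prod_{i<j}|d_{ij}|,\qquad \Delta_i=\prod_{j\ne i}|d_{ij}| .$$
Note that $\Delta_1\Delta_2\Delta_3\Delta_4=\Delta^2$.

\begin{theorem}\label{thm:param}
Suppose that an ideal $I$ of the maximal order $\OO=R_f$ has a flexible minimal basis. Then there exist a quadruple $\LL$, an integer $g\in\{1,2,4\}$, and nonzero integers $t_1,\dots,t_4$ such that
\begin{equation}\label{fform}
g f=\sum_{i=1}^4 t_i\,\frac{\mu}{\ell_i}\qquad\text{and}\qquad |t_i|\ll D^{1/4}(\Delta_i/\Delta)^{1/2},
\end{equation}
with an absolute implied constant. Moreover, the equation
\begin{equation}\label{conic}
\Tr\big(\mu(\theta)z^2\big)=0
\end{equation}
has a solution $z\in K^\times$.
\end{theorem}

\begin{proof}
By hypothesis there is a nontrivial rational relation $a_1v_1^2+a_2v_2^2+a_3v_3^2=0$ with $a_1+a_2+a_3=0$. No $a_i$ vanishes, because $v_i\ne\pm v_j$ for $i\neq j$. So $(v_1:v_2:v_3)$ lies on a smooth conic that passes through the four rational points
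$$\varepsilon_1=(1,1,1),\quad\varepsilon_2=(1,-1,-1),\quad\varepsilon_3=(-1,1,-1),\quad\varepsilon_4=(-1,-1,1).$$
Parametrize this conic by linearly independent rational binary quadratic forms $Q_1,Q_2,Q_3$. The parameter $\theta'\in K$ of $(v_1:v_2:v_3)$ is irrational. Since $1,\theta,\theta',\theta\theta'$ are linearly dependent over $\QQ$, the elements $\theta$ and $\theta'$ are equivalent under $\gl_2(\QQ)$. After a change of parameter, we may thus assume that
$$v_j=zQ_j(\theta)\qquad(j=1,2,3)$$
for some $z\in K^\times$. Let $\ell_i$ be a primitive integral linear form vanishing at the parameter of $\varepsilon_i$, and define $d_{ij}$, $r_i$, $\mu$, $\Delta$, $\Delta_i$ as above. The nonzero quartic form $Q_1^2-Q_2^2$ vanishes at each $r_i$, so it is a rational multiple of $\mu$. Hence $q(v_1)=q(v_2)$ implies \eqref{conic}.

Let $I^*$ be the dual of $I$ under the trace form; it is again a fractional ideal. Define $\delta_i\in I^*$ by $(\Tr(\delta_iv_j))_j=\varepsilon_i$. Then $\delta_1+\dots+\delta_4=0$. Any three of the $\delta_i$ form a basis of the lattice that they generate, which has index $4$ in $I^*$ and contains $2I^*$. Write $f'$ for the derivative of $f(x,1)$. By Lagrange interpolation,
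$$\Tr\Big(\frac{Q(\theta)}{f'(\theta)\ell_i(\theta)}\Big)=\pm\frac{Q(r_i)}{f(r_i)}$$
for all rational binary quadratic forms $Q$, with a sign independent of $Q$. As $(Q_j(r_i))_j$ is proportional to $\varepsilon_i$, it follows that $\delta_i$ is a rational multiple of $1/(zf'(\theta)\ell_i(\theta))$. We may therefore write
$$\delta_i=\kappa u_i,\qquad u_i=\frac{t_i}{\ell_i(\theta)},$$
where $\kappa\in K^\times$ and $t_1,\dots,t_4$ are nonzero integers with no common factor. The relation $\sum u_i=0$ says that the integral cubic form $\sum t_i\mu/\ell_i$ vanishes at $\theta$. Since $f$ is primitive, this form equals $gf$ for some $g\in\ZZ$. Evaluating at $r_i$ gives
\begin{equation}\label{fri}
|gf(r_i)|=|t_i|\Delta_i .
\end{equation}
In particular $g\ne0$, and after changing the signs of $\kappa$ and the $t_i$ we may assume $g>0$.

We next use the fact that $I$ is an ideal to bound $g$ and $d:=\gcd(d_{ij})$. Let $U=\sum\ZZ u_i$. From $2I^*\subset\kappa U\subset I^*$ we get $2\OO U\subset U$. Write $f=(x-\theta y)h$, where $h$ is a quadratic form over $K$. By Gauss's lemma, each coefficient $\eta$ of $h$ satisfies $\eta,\eta\theta\in\OO$. Thus $t_i\eta=\eta\ell_i(\theta)u_i\in\OO U$ for every $i$, and so $\eta\in\OO U$. The coefficients of $2h$ therefore lie in $U$. On the other hand,
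\begin{equation}\label{hid}
g h=\sum_{j=2}^4 d_{1j}\,\frac{\mu}{\ell_1\ell_j}\,u_j .
\end{equation}
Indeed, we have $d_{1j}(x-\theta y)=\ell_j(\theta)\ell_1-\ell_1(\theta)\ell_j$. So the product of the right side of \eqref{hid} with $x-\theta y$ is
$$\sum_{j=2}^4 t_j\frac\mu{\ell_j}-\ell_1(\theta)(u_2+u_3+u_4)\frac{\mu}{\ell_1}=gf .$$
Now $u_2,u_3,u_4$ is a basis of $U$, and the forms $\mu/(\ell_1\ell_j)$ are primitive. Hence \eqref{hid} shows that $g\mid 2d_{1j}$ for each $j$. The same holds with any other index in place of $1$, so $g\mid 2d$.

Choose coordinates on $\ZZ^2$ in which $\ell_1=y$. Then $d$ divides the coefficient of $x$ in every $\ell_j$. The coefficients of $x^3$ and $x^2y$ in $gf$ are thus divisible by $d^3$ and $d^2$, respectively, and so those in $2f$ are divisible by $d^2$ and $d$. Since $R_f$ is maximal, Theorem \ref{thm:DF} forces $d\mid2$. Hence $\LL$ is a quadruple, and $g\mid4$.

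It remains to bound the $t_i$. Let $a$ be the leading coefficient of $f$, and let $\sigma_1,\sigma_2,\sigma_3$ be the real embeddings of $K$. We have $\Nm\ell_i(\theta)=\pm f(r_i)/a$ and $\prod_{j<k}(\sigma_j\theta-\sigma_k\theta)=\pm\sqrt D/a^2$. By \eqref{fri} and Cauchy's determinant formula,
$$|\Nm u_i|=\frac{|a|\,g\,t_i^2}{\Delta_i},\qquad
\big|\det(\sigma_ju_i)_{i,j\le3}\big|=\frac{|a|\,g^3\,|d_{12}d_{13}d_{23}|\sqrt D}{\Delta_1\Delta_2\Delta_3}=\frac{|a|\,g^3\sqrt D}{\Delta}.$$
The ratio of these two quantities is unchanged if every $u_i$ is replaced by $\delta_i$. By \eqref{covol}, the basis dual to $v_1,v_2,v_3$ consists of vectors of length $\ll Y^{-1/2}$. So $|\Nm\delta_i|\ll Y^{-3/2}$, while $|\det(\sigma_j\delta_i)_{i,j\le3}|\asymp Y^{-3/2}$. The ratio is therefore bounded, which says that $t_i^2\ll\sqrt D\,\Delta_i/\Delta$.
\end{proof}

The conclusion of Theorem \ref{thm:param} is preserved when $\gl_2(\ZZ)$ acts simultaneously on $f$ and $\LL$, because $\mu(\theta)$ is then multiplied by a fourth power. Let $N(\LL;X)$ be the number of irreducible integral forms $f$ with $0<D=\disc(f)\le X$ and $R_f$ maximal that satisfy this conclusion for a given quadruple $\LL$. Then
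\begin{equation}\label{flexsum}
N_{\rm flex}(X)\le\sum_{\LL}N(\LL;X),
\end{equation}
where $\LL$ runs over representatives of the $\gl_2(\ZZ)$-classes of quadruples. The $t_i$ are nonzero, and the product of the four bounds in \eqref{fform} is $\ll X/\Delta$. Hence
\begin{equation}\label{trivial}
N(\LL;X)\ll X/\Delta .
\end{equation}
The next lemma shows that this bound can be summed over $\LL$.

\begin{lemma}\label{lem:quadruples}
The number of $\gl_2(\ZZ)$-classes of quadruples with $\Delta\le B$ is $O_\epsilon(B^{2/3+\epsilon})$.
\end{lemma}

\begin{proof}
The nonzero integers $d_{12}d_{34}$, $-d_{13}d_{24}$, $d_{14}d_{23}$ have sum $0$ and product $\pm\Delta$. If $A$ is the least of their absolute values, then $A\le B^{1/3}$, and the other two are $O((B/A)^{1/2})$. So there are $O(B^{2/3})$ possible triples, and by the divisor bound there are $O_\epsilon(B^{2/3+\epsilon})$ possibilities for $(d_{ij})$. The class of $\LL$ is determined by the row lattice of its $2\times 4$ matrix of coefficients. The $d_{ij}$ determine the saturation of this lattice in $\ZZ^4$, and the lattice has index $\gcd(d_{ij})\le2$ in its saturation.
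\end{proof}

We conclude from \eqref{trivial} and Lemma \ref{lem:quadruples} that
\begin{equation}\label{tail}
\sum_{\LL:\ \Delta>B}N(\LL;X)\ll X B^{-1/4}.
\end{equation}

\section{Local conditions}\label{sec:local}

So far we have made no use of the equation \eqref{conic}. We now show that it is often insoluble over $\QQ_p$.

\begin{lemma}\label{lem:local}
Let $\LL$ be a quadruple and $p\nmid 6\Delta$ a prime. There is a set $B_p$ of binary cubic forms modulo $p^2$, of density
$$\beta_p=\frac5{2p}+O(p^{-3/2})$$
with an absolute implied constant, having the following property. If $f$ is irreducible, $R_f$ is maximal, and $f$ reduces into $B_p$, then \eqref{conic} has no solution in $K^\times$.
\end{lemma}

\begin{proof}
Choose $\xi,\eta\in\OO\otimes\ZZ_p$ generating the unit ideal, with $\xi=\theta\eta$. Since $\mu(\xi,\eta)=\eta^4\mu(\theta)$, it suffices to make the ternary form $\Phi(z)=\Tr(\mu(\xi,\eta)z^2)$ anisotropic over $\QQ_p$. We recall that if $\Phi_0$ is a binary form over $\ZZ_p$ for which $-\det\Phi_0$ is a nonsquare unit, and $u$ is a unit, then $\Phi_0\perp\langle pu\rangle$ is anisotropic. We take $B_p$ to be the union of five sets.

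For $i=1,\dots,4$, the $i$th set consists of the forms $f$ such that $p^2\nmid f(r_i)$ and $f\equiv\ell_iG\pmod p$, where $G$ is a quadratic form over $\FF_p$ for which
\begin{equation}\label{nonres}
-\disc(G)\,G(r_1)G(r_2)G(r_3)G(r_4)
\end{equation}
is a nonsquare in $\FF_p^\times$. Such an $f$ is separable modulo $p$, and $\OO\otimes\ZZ_p=\ZZ_p\times S$, where $S$ is the \'etale quadratic algebra corresponding to $G$. In the first factor $\mu(\xi,\eta)$ has valuation $1$, since $p$ exactly divides $f(r_i)$. In the second factor it is a unit, whose norm reduces to a square times $\prod_jG(r_j)$. The restriction of $\Phi$ to $S$ thus has determinant $\disc(G)\prod_jG(r_j)$ modulo squares, and $\Phi$ is anisotropic. As a polynomial in the coefficients of $G$, the expression \eqref{nonres} is a product of five distinct absolutely irreducible factors. By the Lang--Weil estimate \cite{LW}, it is a nonsquare for $p^3/2+O(p^{5/2})$ forms $G$. So this set has density $1/(2p)+O(p^{-3/2})$.

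The fifth set consists of the forms $f$ that have a double zero $r$ and a simple zero $r'$ in $\mathbb P^1(\FF_p)$, where $-2\mu(r)\mu(r')$ is a nonsquare in $\FF_p^\times$. If $R_f$ is maximal, then $\OO\otimes\ZZ_p=\ZZ_p[\varpi]\times\ZZ_p$ with $\varpi^2\in p\ZZ_p^\times$, and $\mu(\xi,\eta)$ is a unit. Hence $\Phi\cong\langle2\mu(r),\mu(r'),pu\rangle$ for some unit $u$, and $\Phi$ is again anisotropic. Since $\mu$ is separable modulo $p$, Hasse's bound shows that there are $p^2/2+O(p^{3/2})$ admissible pairs $(r,r')$. Each gives $p-1$ forms modulo $p$, so this set also has density $1/(2p)+O(p^{-3/2})$.

Finally, the five sets are disjoint. Modulo $p$, a form in the $i$th set vanishes at $r_i$ and at no other $r_j$, while a form in the fifth set vanishes at no $r_j$.
\end{proof}

\begin{theorem}\label{thm:flex}
We have $N_{\rm flex}(X)\ll X/(\log X)^{5/2}$.
\end{theorem}

\begin{proof}
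By \eqref{flexsum} and \eqref{tail}, we need only consider quadruples with $\Delta\le(\log X)^{10}$. Fix such an $\LL$, and fix $g$. By \eqref{fform}, the vector $t=(t_1,\dots,t_4)$ lies in a box of volume $V\asymp X/\Delta$, all of whose sides are $\gg X^{1/5}$.

For $p\nmid6\Delta$, the map $t\mapsto f$ defined by \eqref{fform} is a linear isomorphism over $\ZZ_p$, as one sees from \eqref{fri}. Let $k$ be squarefree and prime to $6\Delta$. Splitting into residue classes modulo $k^2$, we find that the number of $t$ in the box such that $f\in B_p$ for all $p\mid k$ is
$$V\prod_{p\mid k}\beta_p+O(k^8VX^{-1/5}).$$
We now apply Selberg's upper bound sieve \cite[Theorem 4.1]{HR} with the primes $p\nmid6\Delta$ in the range $p_0<p<X^{1/200}$, where $p_0$ is a large absolute constant. Only moduli $k<X^{1/100}$ occur, so the error terms contribute $O(VX^{-1/10})$ in total. By Lemma \ref{lem:local}, we obtain
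$$N(\LL;X)\ll V\prod_{\substack{p_0<p<X^{1/200}\\ p\,\nmid\,6\Delta}}(1-\beta_p)+VX^{-1/10}\ll_\epsilon\frac{X}{\Delta^{1-\epsilon}(\log X)^{5/2}}.$$
By Lemma \ref{lem:quadruples}, the sum of $\Delta^{-1+\epsilon}$ over all classes of quadruples converges when $\epsilon<1/3$. The theorem follows.
\end{proof}

In view of \eqref{split}, Theorems \ref{thm:rigid} and \ref{thm:flex} together give \eqref{toprove}, and hence Theorem \ref{thm:main}.

\section{Constructions}\label{sec:examples}

In this section we prove Theorem \ref{thm:examples}, using the simplest quadruple $(x,y,x+y,x-y)$. For a root $\theta$ of a binary cubic form $f$, put
$$v_1=\theta^2+2\theta-1,\qquad v_2=\theta^2-2\theta-1,\qquad v_3=\theta^2+1 .$$
Then $v_1^2+v_2^2=2v_3^2$ and $v_1^2-v_2^2=8\theta(\theta^2-1)$.

\begin{lemma}\label{lem:ideal}
Let $f=ax^3+bx^2y+cxy^2+dy^3$ be integral and irreducible, with $a\equiv c$ and $b\equiv d\pmod4$. Then $I_f=\ZZ v_1+\ZZ v_2+\ZZ v_3$ is a fractional ideal of $R_f$.
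\end{lemma}

\begin{proof}
Let $\iota=\sqrt{-1}$. Consider the lattice of all $Q(\theta)$, where $Q\in\ZZ[x]$ has degree at most $2$ and $Q(\iota)\equiv0\pmod{2+2\iota}$. It contains $I_f$, and both lattices have index $8$ in $\ZZ+\ZZ\theta+\ZZ\theta^2$, so they are equal. Let $\omega$ be $ax$ or $ax^2+bx$. For each such $Q$, we can write $\omega Q=P\,f(x,1)+Q'$ with $P,Q'\in\ZZ[x]$ and $\deg Q'\le2$. By hypothesis $4\mid f(\iota,1)$, so $Q'(\iota)\equiv0\pmod{2+2\iota}$. Hence $\omega(\theta)Q(\theta)\in I_f$.
\end{proof}

We start from the real form $f_0=x(x^2-7y^2)$, with roots $0,\pm\sqrt7$. Let $z_0=1/(\theta^2-1)$. In the algebra $\RR[\theta]=\RR^3$ defined by $f_0$, one computes
$$\big(\Tr(z_0^2v_iv_j)\big)=G_0:=\frac19\begin{pmatrix}41&13&15\\13&41&15\\15&15&41\end{pmatrix}.$$
The quadratic form with matrix $9G_0$ is at least $24(x_1^2+x_2^2+x_3^2)$, and $2\cdot24>41$. So there is a neighborhood $\mathcal U$ of $G_0$ with the following property. If a basis of a lattice has its Gram matrix in $\mathcal U$, and the diagonal entries of this matrix are equal, then the minimal vectors are exactly the basis vectors and their negatives. Such a lattice is well-rounded. Moreover, two such lattices can be similar only if their Gram matrices are proportional up to a signed permutation of the basis.

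Now let $f$ be as in Lemma \ref{lem:ideal}, with three real roots, and let $K=\QQ(\theta)$. Call $\lambda\in K\otimes\RR$ \emph{good} if it is totally positive and satisfies
\begin{equation}\label{good}
\Tr\big(\lambda\,\theta(\theta^2-1)\big)=0\qquad\text{and}\qquad\big(\Tr(\lambda v_iv_j)\big)\in\mathcal U .
\end{equation}
The first condition makes the three diagonal entries equal. So the twist of $I_f$ by a good $\lambda\in K$ is well-rounded. The matrix in \eqref{good} determines $\lambda$, because the products $v_iv_j$ span $K$. Hence infinitely many pairwise non-proportional good $\lambda\in K$ give infinitely many similarity classes.

Let $\Omega$ be a small open ball around $f_0$ in the space of real binary cubic forms. The Hessian $(b^2-3ac)x^2+(bc-9ad)xy+(c^2-3bd)y^2$ of $f_0$ is $21x^2+49y^2$. Since the Hessian is a covariant, a $\gl_2(\ZZ)$-orbit has at most four points in the cone $\RR_{>0}\Omega$, provided that $\Omega$ is small enough.

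\begin{proof}[Proof of Theorem \ref{thm:examples}(b)]
The plane defined by the first condition in \eqref{good} varies continuously with $f$, and it contains $z_0^2$ when $f=f_0$. So if $\Omega$ is small and $f\in\RR_{>0}\Omega$, then the good elements form a nonempty open subset of this plane. The plane is defined over $\QQ$, and thus $K$ contains infinitely many pairwise non-proportional good elements.

It remains to find $\gg X$ irreducible integral forms $f\in X^{1/4}\Omega$ with $f\equiv f_0\pmod4$ and $R_f$ maximal. We do this as in the proof of the equidistribution of shapes of cubic fields given by Bhargava and Harron \cite[\S\S3--5]{BH}. Every $f\equiv f_0\pmod 4$ is maximal at $2$, since its multiple zero modulo $2$ is $(1,1)$ and $f(1,1)\equiv2\pmod4$. The forms that are maximal at an odd prime $p$ have density $(1-p^{-2})(1-p^{-3})$. Also, the number of classes of irreducible forms with $0<\disc(f)\le X$ that are not maximal at $p$ is $O(X/p^2)$; see \cite{DH,BST} for both facts. Finally, only $o(X)$ of the integral forms in $X^{1/4}\Omega$ are reducible. For every fixed $P$, the number of forms that we want is therefore at least
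$$4^{-4}\,\mathrm{Vol}(\Omega)\,X\prod_{2<p\le P}(1-p^{-2})(1-p^{-3})-O(X/P)-o(X).$$
This is $\gg X$ when $P$ is large. These forms have discriminant $O(X)$, each field arises at most four times, and only $O(X^{1/2})$ of the fields are cyclic \cite{Cohn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}(a)]
Fix a small $\epsilon>0$. For integers $M,N$ with $H<M\le2H$ and $|N|\le\epsilon H$, let
$$f=Mx(x^2-7y^2)+4Ny(x^2+2y^2).$$
This form lies in $\RR_{>0}\Omega$ and satisfies the congruences in Lemma \ref{lem:ideal}. Its discriminant is $4\phi(M,N)$, where
$$\phi(M,N)=(M-2N)(M+2N)(343M^2+128N^2).$$
Suppose that $f$ is irreducible and $\phi(M,N)$ is squarefree. Then $M$ is odd, so $\phi(M,N)\equiv3\pmod 4$ and $\disc(f)$ is a fundamental discriminant. Hence $R_f$ is the maximal order of a totally real $S_3$-field $K$.

The logarithmic derivative of $f(x,1)$ takes the values $2/3$ at $x=1$ and $-2/3$ at $x=-1$. Therefore
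$$2\Tr\big(z_0^2\,\theta(\theta^2-1)\big)=\Tr\Big(\frac1{\theta-1}+\frac1{\theta+1}\Big)=0,$$
and $z_0^2$ is good if $\epsilon$ is small. The smooth conic $\Tr(z^2\theta(\theta^2-1))=0$ thus has the rational point $z_0$, and so it has infinitely many rational points close to $z_0$. For these points $z$, the squares $z^2$ are good. They are pairwise non-proportional, since $K$ has no quadratic subfield. So the ideals $zI_f$ are well-rounded, and they lie in infinitely many similarity classes.

We now count the admissible pairs $(M,N)$. The values $\phi(1,0)=343$ and $\phi(1,1)=-1413$ are coprime, and $\phi$ is separable modulo every prime $p>7$. For such $p$, if $p^2\mid\phi(M,N)$, then either $p$ divides both $M$ and $N$, or $p^2$ divides one of the three factors. Thus $p\ll H$, and there are $O(H^2/p^2+H)$ such pairs. Summing over the primes $p>P$ gives $O(H^2/P)+o(H^2)$. It follows that $\phi(M,N)$ is squarefree for $\gg H^2$ pairs, all of which are coprime.

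If $f$ has a rational zero $(x:y)$, then $(M:N)=(-4y(x^2+2y^2):x(x^2-7y^2))$. This is a map of degree $3$, so $(x:y)$ has height $O(H^{1/3})$. Hence only $O(H^{2/3})$ coprime pairs give a reducible form. We obtain $\gg H^2$ fields of discriminant $O(H^4)$, as required.
\end{proof}

\section[Rigid bases]{Rigid bases: Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

It suffices to count the fields with $X/2<D\le X$. Put $T=X^{1/4}$ and $Z=X^\eta$, where $\eta>0$ is a small constant to be chosen at the end. We write $A\preceq B$ to mean that $|A|\ll Z^CB$ for some absolute constant $C$, which does not depend on $\eta$.

Let $k$ be the product of the primes $p\ge5$ that are totally ramified in $K$, so that $k^2\mid D$. For squarefree $k$, the number of cubic fields with $D\le X$ and $k^2\mid D$ is $O_\epsilon(X/k^{2-\epsilon})$, by \cite[\S3]{BBP}. After discarding $O(X/Z^{1/2})$ fields, we may thus assume that $k\le Z$.

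Let $I$ have a rigid minimal basis $v_1,v_2,v_3$. We scale $I$ by a rational number so that $I\subset\OO$ and $I\not\subset p\OO$ for every prime $p$. We number the $v_i$ so that $1,v_1,v_2$ are linearly independent. Define positive integers $m$ and $c$ by
$$I\cap\ZZ=m\ZZ,\qquad\Tr(I^2)=c\ZZ,$$
and let $e$ be the product of the primes that divide $c$ but not $6k$.

\begin{lemma}\label{lem:height}
We have $Y\preceq e\sqrt D$. If $p\mid e$, then $p\OO=\pp^2\qq$ with $\pp\neq\qq$, the ideal $I$ is contained in $\pp\qq$, and one of $v_1\pm v_2$ lies in $p\OO$.
\end{lemma}

\begin{proof}
The elements of trace zero in $I^2$ form a lattice of rank $2$ and covolume $\sqrt3\,\Nm(I)^2\sqrt D/c$. This lattice contains the independent vectors $v_1^2-v_3^2$ and $v_2^2-v_3^2$, whose lengths are at most $2Y$. Hence $\Nm(I)^2\sqrt D\ll cY^2$, and \eqref{covol} gives $Y\ll c\sqrt D$.

Let $\mathfrak d$ be the different of $K$, so that $I^2\mathfrak d\subset c\OO$. Above each prime $p$ there is a prime $\pp$, with ramification index $e_\pp$, such that $\mathrm{ord}_\pp(I)<e_\pp$. For this prime,
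$$e_\pp\,\mathrm{ord}_p(c)\le2(e_\pp-1)+\mathrm{ord}_\pp(\mathfrak d).$$
So $\mathrm{ord}_p(c)$ is bounded for $p=2,3$. For $p\ge5$ the right side is $3(e_\pp-1)$, and thus $\mathrm{ord}_p(c)\le e_\pp-1$. It follows that $c\ll k^2e$, which proves the first assertion.

If $p\mid e$, the same inequality shows that $e_\pp=2$, so $p\OO=\pp^2\qq$. Then $I^2\mathfrak d\subset p\OO$ implies $I\subset\pp\qq$. Write $\OO\otimes\ZZ_p=\ZZ_p[\varpi]\times\ZZ_p$, where $\varpi^2=pu$ with $u\in\ZZ_p^\times$. We have $v_i\equiv(b_i\varpi,0)\pmod p$ for some $b_i\in\ZZ_p$, and then $Y=\Tr(v_i^2)\equiv2pub_i^2\pmod{p^2}$. Hence $b_1\equiv\pm b_2\pmod p$.
\end{proof}

\begin{lemma}\label{lem:e}
For all but $O(X/Z)$ of the remaining fields, we have $e\preceq1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:height}, there is a factorization $e=e_1e_2$ such that $w_1=(v_1-v_2)/e_1$ and $w_2=(v_1+v_2)/e_2$ lie in $\OO$. For $w=xw_1+yw_2$, consider
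$$1\wedge w\wedge w^2=A_0x^3+A_1x^2y+A_2xy^2+A_3y^3\in\textstyle\bigwedge^3\OO\cong\ZZ .$$
By Theorem \ref{thm:DF}, this integral form is irreducible, and it determines $K$. In particular, $A_0A_3\ne0$.

If $p\mid e_2$, then $w_1\in\pp\qq$. So $w_1^2\in p\OO$, and both $w_1$ and $w_1w_2$ reduce into the line $\pp\qq/p\OO$. Therefore $p$ divides $A_0=1\wedge w_1\wedge w_1^2$ and $A_1=1\wedge w_2\wedge w_1^2+2(1\wedge w_1\wedge w_1w_2)$. Thus $e_2$ divides $A_0$ and $A_1$. In the same way, $e_1$ divides $A_2$ and $A_3$.

Since $1\wedge w\wedge w^2=\pm D^{-1/2}\prod_{i<j}(\sigma_iw-\sigma_jw)$, we have $A_j\ll D^{-1/2}|w_1|^{3-j}|w_2|^j$. Moreover, $|w_i|\preceq T\sqrt e/e_i$ by Lemma \ref{lem:height}. Hence
$$\frac{A_0}{e_2}\preceq\frac{T}{\sqrt e}\cdot\frac{e_2}{e_1},\qquad
\frac{A_1}{e_2}\preceq\frac T{\sqrt e},\qquad
\frac{A_2}{e_1}\preceq\frac T{\sqrt e},\qquad
\frac{A_3}{e_1}\preceq\frac{T}{\sqrt e}\cdot\frac{e_1}{e_2}.$$
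The first and last of these integers are nonzero, which also shows that $1\preceq T/\sqrt e$. So each pair $(e_1,e_2)$ accounts for $O(Z^{C_0}X/e^2)$ forms, where $C_0$ is an absolute constant. The pairs with $e>Z^{2C_0+2}$ therefore account for $O(X/Z)$ fields in all.
\end{proof}

We may now assume that $Y\preceq T^2$. Since $m\in I$, we have $Y\le3m^2$. Since $m\le\Nm(I)$, we have $m^2D\ll Y^3$ by \eqref{covol}. These two inequalities give $Y\gg T^2$, and so
\begin{equation}\label{msize}
T\ll m\preceq T .
\end{equation}
Let $J$ be the index of $\ZZ+\ZZ(v_1-v_2)+\ZZ(v_1+v_2)$ in $\OO$. Then $J\ll Y/\sqrt D\preceq1$. Put
$$\alpha=J(v_1-v_2),\qquad\beta=J(v_1+v_2).$$
These are elements of $I$ of length $\preceq T$, with $\Tr(\alpha\beta)=0$, and $\ZZ+\ZZ\alpha+\ZZ\beta$ is a ring. Its multiplication table can be written as
\begin{equation}\label{table}
\begin{aligned}
\alpha^2&=-(rx+ay)+(x+r)\alpha+a\beta,\\
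\alpha\beta&=(ad-rs)+s\alpha+r\beta,\\
\beta^2&=-(sy+dx)+d\alpha+(y+s)\beta,
\end{aligned}
\end{equation}
with integers $a,d,r,s,x,y$. Here the coefficients of $\alpha$ and $\beta$ define these six integers, and the constant terms are forced by associativity. The six integers determine $K$, and $ad\ne0$ because $\alpha$ and $\beta$ have degree $3$. The lattice $\ZZ+\ZZ\alpha+\ZZ\beta$ has covolume at least $\sqrt D$, so Cramer's rule shows that all six are $\preceq T$.

Since $\alpha,\beta\in I$, the constant terms in \eqref{table} lie in $I\cap\ZZ$. That is,
\begin{equation}\label{congs}
ay\equiv-rx,\qquad ad\equiv rs,\qquad dx\equiv-sy\pmod m .
\end{equation}
From \eqref{table} we also read off $\Tr\alpha=x+2r$ and $\Tr\beta=y+2s$. The equation $\Tr(\alpha\beta)=0$ thus becomes
\begin{equation}\label{firsteq}
3(ad-rs)+\Theta=0,\qquad\text{where }\ \Theta=xs+yr+4rs .
\end{equation}
In particular, $m\mid\Theta$. The third minimal vector supplies a second congruence on $r,s,x,y$.

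\begin{lemma}\label{lem:psi}
There is an integral form $\Psi(r,s,x,y)$ of degree at most $4$, with coefficients $\preceq1$, such that $\Psi(0,0,x,y)$ is not the zero polynomial and the integers in \eqref{table} satisfy $m\mid\Psi(r,s,x,y)$.
\end{lemma}

\begin{proof}
The vectors $m,\alpha,\beta$ have lengths $\preceq\sqrt Y$. By \eqref{covol}, they generate a sublattice of $I$ of index $J'\preceq1$. By Cramer's rule,
$$J'v_3=n_1\alpha+n_2\beta+n_3m$$
with integers $n_i\preceq1$. Here $n_3\ne0$, since $v_3$ is independent of $v_1$ and $v_2$. We have $q(\alpha)+q(\beta)=4J^2Y$. The equation $q(v_3)=Y$ therefore reads
\begin{equation}\label{secondeq}
\kappa_1q(\alpha)+\kappa_2q(\beta)+4J^2n_3m\big(2\Tr(n_1\alpha+n_2\beta)+3n_3m\big)=0,
\end{equation}
where $\kappa_i=4J^2n_i^2-J'^2$.

If $\kappa_1=\kappa_2=0$, then $n_1n_2\ne0$, and \eqref{secondeq} shows that we may take $\Psi=2n_1(x+2r)+2n_2(y+2s)$.

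Otherwise, we take traces in \eqref{table} and use \eqref{congs} to obtain
\begin{align*}
y\,q(\alpha)&\equiv\Psi_1:=y(x+r)(x+2r)-rx(y+2s)\pmod m,\\
x\,q(\beta)&\equiv\Psi_2:=x(y+s)(y+2s)-sy(x+2r)\pmod m .
\end{align*}
Multiplying \eqref{secondeq} by $xy$, we see that $m$ divides $\Psi=\kappa_1x\Psi_1+\kappa_2y\Psi_2$. Finally, $\Psi(0,0,x,y)=xy(\kappa_1x^2+\kappa_2y^2)$ is not zero.
\end{proof}

We can now finish the count. There are $\preceq1$ possibilities for $\Psi$. Fix one of them, and let $\kappa\preceq1$ be a nonzero coefficient of $\Psi(0,0,x,y)$. Let $\rho(m)$ be the number of solutions $(r,s,x,y)$ of $\Theta\equiv\Psi\equiv0\pmod m$. This is a multiplicative function of $m$.

Since $\Theta=s(x+4r)+ry$, for every prime power $p^j$ we have
$$\rho(p^j)\le\sum_{r,s\bmod p^j}p^j\gcd(r,s,p^j)\le2p^{3j}.$$
Modulo $p$, the form $\Theta$ is absolutely irreducible and vanishes on the plane $r=s=0$. If $p\nmid\kappa$, then $\Psi$ does not vanish identically on this plane, so $\Theta\nmid\Psi$. The variety $\Theta=\Psi=0$ then has dimension at most $2$ and bounded degree, and $\rho(p)\ll p^2$.

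Write $m=m_1m_2$, where $m_1$ is the product of the primes $p\nmid\kappa$ that divide $m$ exactly once. Then $\rho(m)\ll_\epsilon m^{3+\epsilon}/m_1$. The factor $m_2$ is a divisor of $\kappa$ times a squarefull number, so by \eqref{msize} it takes $\preceq T^{1/2}$ values. Again by \eqref{msize}, each solution modulo $m$ has $\preceq1$ lifts with entries $\preceq T$. Summing over $m_1$ and $m_2$, we find that the number of possibilities for $(r,s,x,y)$ is $O_\epsilon(Z^CT^{7/2+\epsilon})$ for some absolute constant $C$.

Each of these determines the nonzero integer $ad$ by \eqref{firsteq}, and so leaves $O_\epsilon(X^\epsilon)$ choices for $a$ and $d$. Including the fields discarded earlier, the number of fields with $X/2<D\le X$ in which some ideal has a rigid minimal basis is thus
$$\ll_\epsilon XZ^{-1/2}+Z^CX^{7/8+\epsilon}.$$
On taking $\eta$ and $\epsilon$ small enough, we obtain Theorem \ref{thm:rigid}. \qed

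\end{document}
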